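\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\half}{\tfrac12}
\newcommand{\ev}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\od}[1]{\langle #1\rangle}

\title{The Ramsey number of one even and two odd cycles:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Sharpening an asymptotic result of Figaj and \L uczak, Ferguson determined the
three-colour Ramsey number of one long even cycle and two long odd cycles. We
give a short proof of his theorem which uses neither the Regularity Lemma nor
any earlier Ramsey-type result. We show that
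\[
R(C_a,C_b,C_c)=\max\{4a,\ a+2b,\ a+2c\}-3
\]
whenever $a$ is even, $b$ and $c$ are odd, and all three exceed an absolute
constant.
\end{abstract}

The Ramsey number $R(F_1,F_2,F_3)$ is the least $N$ for which every
red-blue-green colouring of the edges of $K_N$ contains a red $F_1$, a blue
$F_2$ or a green $F_3$. In this paper, all three graphs are cycles.

A conjecture attributed to Bondy and Erd\H{o}s~\cite{BE} states that
$R(C_n,C_n,C_n)=4n-3$ for odd $n>3$. \L uczak~\cite{Luc} proved it
asymptotically, using the Regularity Lemma to replace cycles by
connected-matchings. Kohayakawa, Simonovits and Skokan~\cite{KSS} added a
stability analysis to obtain the exact value for large $n$, and Jenssen and
Skokan~\cite{JS} extended this to any fixed number of colours. For large even
$n$, Benevides and Skokan~\cite{BS} showed that $R(C_n,C_n,C_n)=2n$.

For long cycles of mixed parity, the asymptotic values were found by Figaj and
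\L uczak~\cite{FL} and the exact values by Ferguson~\cite{F1,F2,F3}. Let
$\ev{x}$ and $\od{x}$ denote $x$ rounded down to an even and to an odd integer
respectively. The main result of~\cite{F3}, Theorem~C there, is that
\[
R(C_{\ev{\alpha_1n}},C_{\od{\alpha_2n}},C_{\od{\alpha_3n}})
=\max\{4\ev{\alpha_1n},\ \ev{\alpha_1n}+2\od{\alpha_2n},\
\ev{\alpha_1n}+2\od{\alpha_3n}\}-3
\]
for all $\alpha_1,\alpha_2,\alpha_3>0$ and all $n$ which are large in terms of
these constants. Ferguson's proof, the only one of which we are aware, combines
regularity with a long case analysis. It also relies on stability theorems for
two cycles, for three odd cycles, and for two even cycles and one odd cycle.

We give a direct proof of the following statement. It contains Ferguson's
theorem, and its threshold does not depend on the ratios of the three lengths.

\begin{thA}
There exists $n_0$ such that, for every even $a\ge n_0$ and all odd
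$b,c\ge n_0$,
\[
R(C_a,C_b,C_c)=\max\{4a,\ a+2b,\ a+2c\}-3.
\]
\end{thA}

\section{Lower bounds}

Set
\begin{equation}\label{e:par}
h=\half a,\qquad m=\max\{3h,b,c\},\qquad N=2m+2h-3,
\end{equation}
so that $N$ is the value claimed in Theorem~A. We recall the standard
colourings of $K_{N-1}$ with no red $C_a$, blue $C_b$ or green $C_c$
(see~\cite{F3}).

If $m=3h$, take four red cliques $V_1,\dots,V_4$ of order $a-1$. Join $V_1$ to
$V_2$ and $V_3$ to $V_4$ in blue, and colour all other edges green. The red
components are too small, and the other two colours are bipartite.

If $m=b$, take a blue clique of order $b-1$ and add $h-1$ vertices incident only
with red edges. Join two copies of this graph in green. Every red cycle has
length at most $2h-2$, every blue cycle has length at most $b-1$, and the green
graph is bipartite. The case $m=c$ is symmetric.

\section{Key steps in the proof}

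For the upper bound, consider a colouring of $K_N$ with none of the three
cycles. We first apply an elementary decomposition (Theorem~B) to each colour.
It cuts the colour into pieces, losing few edges, so that long paths occur only
in blue or green pieces which are bipartite in a strong sense.

The rest of the proof has three parts. In Part~I, an edge count shows that one
such bipartite piece, say a green one, covers most of the vertices. One of its
sides extends to a set $U$ of exactly $m+h-1$ vertices in which green degrees
are small. This plan of reducing to two colours is that of Figaj and
\L uczak~\cite{FL}, also followed in~\cite{F3}.

In Part~II, we choose $m$ vertices of $U$ spanning as few red edges as
possible. This choice replaces the stability analysis. If red degrees in the
chosen set are small, then it contains a blue $C_b$. If they are large, then the
other $h-1$ vertices of $U$ have large red degrees too, and either we find a red
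$C_a$ or $U$ splits into two large sets with few red edges between them.

In Part~III, we use this split to show that the blue graph on $U$ is almost
bipartite. As $|U|\ge2a-1$, Dirac's Theorem then gives a red $C_a$ on one side.

\section{Definitions and notation}

The \emph{length} of a path is its number of edges. For a graph $F$, we write
$e(F)$ for its number of edges and $e_F(A,B)$ for the number of edges between
disjoint sets $A$ and $B$. The red, blue and green spanning subgraphs of a
three-coloured complete graph are denoted by $G_1$, $G_2$ and $G_3$.

\begin{definition}
A set $P$ of vertices of a graph $F$ is
\begin{itemize}
\item[(i)] \emph{$\ell$-long} if $F[P]$ contains a family of at most six
vertex-disjoint paths whose lengths add up to at least $\ell$;
\item[(ii)] \emph{two-sided} if it can be partitioned into independent sets $X$
and $Y$, its \emph{sides}, so that no vertex of $F$ has both a neighbour in $X$
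and a neighbour in $Y$.
\end{itemize}
\end{definition}

\section{Decomposition result}

\begin{thB}
For every $0<\eta<1$, there exists $\ell_0$ such that the following holds for
all $N\ge\ell\ge\ell_0$. If $F$ is a graph on $N$ vertices with no cycle of
length $\ell$, then $V(F)$ can be partitioned into \emph{pieces}, each inducing
a connected subgraph, such that
\begin{itemize}
\item[(i)] at most $3\eta N^2$ edges join different pieces;
\item[(ii)] if $\ell$ is even, then no piece is $\ell$-long;
\item[(iii)] if $\ell$ is odd, then every $\ell$-long piece is two-sided.
\end{itemize}
\end{thB}

Theorem~B takes the place of \L uczak's connected-matching method. Being
two-sided constrains every vertex of $F$, and this is what allows an exact
result. A related theorem of Gould, Haxell and Scott~\cite{GHS}, which we do not
use, also obtains cycles of prescribed length from longer ones in dense graphs.

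\section{Tools}

Besides Menger's Theorem and Chernoff's inequality, we use five classical
results on uncoloured graphs.

\begin{theorem}[Dirac~\cite{Dir}]\label{t:dirac}
A graph on $n\ge3$ vertices with minimum degree at least $\half n$ is
Hamiltonian.
\end{theorem}

\begin{theorem}[Schmeichel and Hakimi~\cite{SH}]\label{t:sh}
Let $F$ have degree sequence $d_1\le\dots\le d_n$, where $n\ge3$. Suppose that,
for each $i<\half n$, either $d_i>i$ or $d_{n-i}\ge n-i$. Then $F$ is bipartite
or contains cycles of all lengths from $3$ to $n$.
\end{theorem}

\begin{theorem}[K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}]\label{t:kst}
For fixed $\varepsilon>0$ and $t$, and for $n$ sufficiently large, every graph
with $n$ vertices and at least $\varepsilon n^2$ edges contains $K_{t,t}$.
\end{theorem}

\begin{theorem}[Erd\H{o}s and Gallai~\cite{EG}]\label{t:eg}
A graph on $n$ vertices with no path of length $k$ has at most $\half(k-1)n$
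edges.
\end{theorem}

\begin{theorem}[Kopylov~\cite{Kop}; see also~\cite{BGLS}]\label{t:kop}
A connected graph on $n>k\ge3$ vertices with no path of length $k$ has at most
$\max\{f(1),f(\lfloor\frac{k-1}{2}\rfloor)\}$ edges, where
$f(s)=\binom{k-s}{2}+s(n-k+s)$.
\end{theorem}

We need only the weaker bound
\begin{equation}\label{e:kop}
\max\{\half k^2,\ \half kn-\tfrac18k^2\}+n,
\end{equation}
which is also valid for $n\le k$. Finally, we record a greedy observation.

\begin{lemma}\label{l:greedy}
A bipartite graph whose classes each have at least $k>2r$ vertices, and which
lacks at most $r^2$ of the possible edges, contains a path of length at least
$2k-4r-1$.
\end{lemma}

\begin{proof}
From each class, delete the at most $r$ vertices which lack more than $r$ edges.
What remains has minimum degree at least $k-2r$. A maximal path in it contains
all neighbours of its last vertex, and so has at least $2(k-2r)$ vertices.
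\end{proof}

\section{Proof of the decomposition result}

We split the graph along sparse cuts and connect paths through a random
reservoir. Both devices are standard: see Conlon, Fox and Sudakov~\cite{CFS}
and, for reservoirs, R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. Let
$L=\lceil8/\eta\rceil+1$ and $t=12L+3$, and let $\ell_0$ be large in terms of
$\eta$.

Start with the single part $V(F)$. While some part has a partition $A\cup B$
with $e_F(A,B)<\eta|A||B|$, replace it by $A$ and $B$. Afterwards, break each
part with fewer than $\eta N$ vertices into single-vertex pieces. Each of these
two stages separates the ends of at most $\half\eta N^2$ edges.

Let $C$ be one of the other parts and let $n=|C|\ge\eta N$. Let $H$ be a
spanning bipartite subgraph of $F[C]$ with as many edges as possible. For every
partition $C=A\cup B$,
\[
e_H(A,B)\ge\half e_F(A,B)\ge\half\eta|A||B|,
\]
since otherwise moving each vertex of $A$ to the opposite class would enlarge
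$H$. If a set $S$ separates $H$ and $A$ is a smallest component of $H-S$, then
$|A||S|\ge e_H(A,C\setminus A)\ge\frac14\eta|A|n$. Thus $H$ has connectivity at
least $\frac14\eta n$. By Menger's Theorem, any two vertices of $C$ are joined
by at least $\frac14\eta n$ internally disjoint paths of $H$. At most
$\frac18\eta n$ of these have more than $8/\eta$ internal vertices, so at least
$\frac18\eta n$ have length at most $L$.

Select the vertices of $C$ independently with probability $\half\eta$. For a
fixed pair, the interiors of its short paths are wholly selected independently,
each with probability at least $(\half\eta)^L$. Chernoff's inequality and a
union bound give a set $Z\subseteq C$ with $|Z|\le\eta n$ such that
\begin{itemize}
\item[($*$)] any two vertices of $C$ are joined by at least $\sqrt n$ internally
disjoint paths of $H$, each of length at most $L$ and with its interior in $Z$.
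\end{itemize}
By Theorem~\ref{t:kst}, we may also fix a copy $K$ of $K_{t,t}$ in $H$. The
pieces within $C$ are the single vertices of $Z\cup V(K)$ and the components of
the rest of $F[C]$. This separates the ends of at most
$(\eta n+2t)n\le2\eta n^2$ further edges. Summing over $C$ gives~(i).

Suppose that a piece $P\subseteq C$ violates (ii) or (iii). Then $P$ is
$\ell$-long, and hence disjoint from $Z\cup V(K)$. The classes of $H$ divide $P$
into sets $X$ and $Y$. If $\ell$ is even, let $J$ be the graph with no vertices.
If $\ell$ is odd, then $P$ is not two-sided, so $F$ contains a path $J$ which is
either an edge inside $X$ or inside $Y$, or a path $xzy$ with $x\in X$ and
$y\in Y$.

Take the paths which show that $P$ is $\ell$-long and delete the vertices of $J$
from them. This leaves at most nine paths with at least $\ell-6$ edges in all.
Shorten them until exactly $\ell-t$ edges remain. If an odd number of these
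edges lie outside $H$, delete one such edge. Discard any paths of length zero,
and add $J$ and an edge $uv$ of $K-V(J)$. We now have at most twelve disjoint
paths, with all their ends in $C$ and with total length between $\ell-t$ and
$\ell-t+3$.

Use ($*$) to join these paths into a cycle. This is possible because the
interior of each connecting path has to avoid only $J$, $K$ and the earlier
connecting paths, that is, a bounded number of vertices. By the choice of $t$,
the length $\ell'$ of the cycle satisfies $\ell-t\le\ell'\le\ell$.

Outside $J$, the cycle has an even number of edges within the classes of $H$.
So, if $J$ is empty, then $\ell'$ is even. Otherwise, the rest of the cycle has
even length when $J$ is an edge and odd length when $J=xzy$, so $\ell'$ is odd.
In all cases $\ell-\ell'$ is even. Replacing $uv$ by a path of length
$\ell-\ell'+1\le t+1$ in $K-V(J)$ gives a cycle of length $\ell$, a
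contradiction.\qed

\section{Proof of the main result -- Setup}

Suppose that Theorem~A is false. Then there is a sequence of triples $(a,b,c)$
of the stated parities with $\min\{a,b,c\}\to\infty$ such that, in the notation
of~\eqref{e:par}, $K_N$ has a colouring with no red $C_a$, blue $C_b$ or green
$C_c$. All asymptotic notation refers to this sequence, and estimates for
vertices are uniform. Whenever we distinguish cases, we pass to a subsequence on
which one case holds throughout. Note that
\[
h\le\tfrac13m,\qquad 2m\le N\le\tfrac83m,\qquad N\ge8h-3.
\]

Apply Theorem~B to $G_1$, $G_2$ and $G_3$, with $\ell=a,b,c$ respectively and
with $\eta\to0$ sufficiently slowly. This gives three partitions of the vertex
set, into red, blue and green pieces. No red piece is $2h$-long. We call a blue
or green piece \emph{long} if it is $m$-long in its colour. Since $m\ge b,c$,
every long piece is two-sided in its colour.

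An edge is \emph{stray} if it joins two different pieces of its own colour.
There are at most $9\eta N^2=o(N^2)$ stray edges. A vertex is \emph{typical} if
it meets at most $\sqrt\eta N=o(N)$ of them. All but $o(N)$ vertices are
typical.

Applying Theorem~\ref{t:eg} to each red piece gives
\begin{equation}\label{e:count}
e(G_1)\le hN+o(N^2),\qquad\text{and so}\qquad e(G_2)+e(G_3)\ge mN-o(N^2).
\end{equation}
Likewise, a blue or green piece $P$ which is not long spans at most $\half m|P|$
edges of its colour. Hence, if one of these two colours has no long piece, then
the other has at least $\half mN-o(N^2)$ edges.

\section{Proof of the main result -- Part I -- The green graph}

\begin{claim}\label{c:exists}
There is a long blue piece or a long green piece.
\end{claim}

\begin{proof}
Suppose not. Then $e(G_3)\ge\half mN-o(N^2)$, so the non-negative numbers
$\half m|P|-e(G_3[P])$, taken over the green pieces $P$, add up to $o(N^2)$.
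By~\eqref{e:kop}, each is at least $\min\{\half m(|P|-m),\frac18m^2\}-N$. Thus a
largest green piece $P_0$ has at most $m+o(N)$ vertices. On the other hand,
\[
mN-o(N^2)\le\sum_P|P|^2\le N|P_0|,
\]
so $|P_0|=m+o(N)$. By convexity, $\sum_P|P|^2\le m^2+m^2+(2h)^2+o(N^2)$.
Comparing this with the lower bound gives $h(m-2h)=o(N^2)$, that is, $h=o(N)$.

By~\eqref{e:count}, there are now only $o(N^2)$ red edges. So all but $o(N^2)$
of the edges between $P_0$ and its complement are blue and not stray. By
Lemma~\ref{l:greedy}, these edges contain a path of length $2m-o(N)$. This path
lies in a single blue piece, which is therefore long, a contradiction.
\end{proof}

By the symmetry between blue and green, we may assume that there is a long green
piece and that $e(G_3)\ge\half mN-o(N^2)$. Indeed, if only one of the two
colours has a long piece, we take that colour, and if both do, we take the one
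with more edges. Let $X$ and $Y$ be the sides of a largest long green piece, let
$W$ be the set of vertices outside it, and let $w=|W|$.

\begin{claim}\label{c:w}
We have $w\le\frac43h+o(N)$.
\end{claim}

\begin{proof}
Any other long green piece is bipartite and has at most $\half N\le2m$ vertices.
So every green piece $P\subseteq W$, long or not, spans at most $\half m|P|$
green edges. Therefore,
\[
\half mN-o(N^2)\le\tfrac14(N-w)^2+\half w\min\{m,w\}.
\]
Bounding the minimum by $m$ gives $(N-w)(N-w-2m)\ge-o(N^2)$. Since $N-w\ge m$,
it follows that $w\le2h+o(N)$. Bounding the minimum by $w$ instead, and using
$2m=N-2h+3$, gives
\[
o(N^2)\ge w(2N-3w)-2hN=(w-\tfrac43h)(2N-4h-3w)+\tfrac23h(N-8h).
\]
Here $N-8h\ge-3$ and $2N-4h-3w\ge2N-10h-o(N)\ge\frac34N-o(N)$, so the claim
follows.
\end{proof}

We now assign each vertex of $W$ to $X$ or to $Y$. The typical vertices of $W$
have $o(N)$ green neighbours in $X\cup Y$, and we share them as equally as
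possible. Each other vertex of $W$ is assigned to a side in which it has no
green neighbour, as we may since $X\cup Y$ is two-sided.

One of the two enlarged sides, say that containing $X$, has at least
$\lceil\half N\rceil=m+h-1$ vertices. Let $U$ consist of exactly $m+h-1$ of
them, and let $D$ be obtained from $U$ by removing the typical vertices of $X$.
Every vertex of $U$ has $o(N)$ green neighbours in $X$, so Claim~\ref{c:w} gives
the following:
\begin{itemize}
\item[(U1)] $|D|\le\frac23h+o(N)\le\frac29m+o(N)$;
\item[(U2)] every vertex of $U$ has at most $\frac23h+o(N)\le\frac29m+o(N)$
green neighbours in $U$;
\item[(U3)] every vertex of $U\setminus D$ is typical and has at most
$\sqrt\eta N$ green neighbours in $U$.
\end{itemize}

\section{Proof of the main result -- Part II -- The red graph}

Among the subsets of $U$ of size $m$, let $T$ span the fewest red edges. Let $d$
be the maximum degree of $G_1[T]$, attained at a vertex $v$, and let
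$S=(U\setminus T)\cup\{v\}$. Then $|S|=h$. Exchanging $v$ with a vertex of
$U\setminus T$ cannot reduce the number of red edges in $T$, so
\begin{equation}\label{e:swap}
\text{every vertex of $S$ has at least $d$ red neighbours in
$T\setminus\{v\}$.}
\end{equation}
If $d\ge\frac23m$, then any two vertices of $S$ have more than $\frac13m\ge h$
common red neighbours in $T\setminus\{v\}$. Ordering $S$ cyclically and choosing
distinct common neighbours for consecutive vertices, we obtain a red $C_{2h}$.
Hence $d<\frac23m$.

Let $M$ be the set of vertices of $T$ with at least $\half m-\sqrt\eta N-1$ red
neighbours in $T$.

\begin{claim}\label{c:M}
We have $|M|>\frac1{100}m$.
\end{claim}

\begin{proof}
Suppose not. Then $|M\cup D|<\frac14m$ by (U1). By (U2) and (U3), in the blue
graph $G_2[T]$,
\begin{itemize}
\item every vertex has degree at least $\frac13m-\frac29m-o(N)>\frac1{10}m$;
\item every vertex outside $M$ has degree at least
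$\half m-\frac29m-o(N)>\frac14m$;
\item every vertex outside $M\cup D$ has degree greater than $\half m$.
\end{itemize}
So its degree sequence satisfies $d_i>i$ for all $i<\half m$. It is not
bipartite, since more than half of its vertices have degree greater than
$\half m$. As $b\le m$, Theorem~\ref{t:sh} gives a blue $C_b$, a contradiction.
\end{proof}

In particular, there are $\Omega(N^2)$ red edges, so \eqref{e:count} gives
\begin{equation}\label{e:h}
h=\Omega(N).
\end{equation}

\begin{claim}\label{c:split}
There is a partition $U=A\cup B$ with $|A|,|B|\ge\half m-o(N)$ such that every
red edge between $A$ and $B$ is stray.
\end{claim}

\begin{proof}
Since $M$ is non-empty, $d\ge\half m-o(N)$. Let $S'$ consist of the typical
vertices of $S$, together with enough typical vertices of $M$ to make
$|S'|=h+6$. Then $|S'\cap T|=o(N)$. Put $T'=T\setminus S'$. By~\eqref{e:swap}
and the definition of $M$, each vertex of $S'$ has at least $\half m-o(N)$ red
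neighbours in $T'$ which lie in its own red piece.

Suppose that $S'$ lies in a single red piece $P$. Cover $S'$ by as few disjoint
red paths as possible, each alternating between $S'$ and $P\cap T'$ and having
both ends in $S'$. Single vertices are allowed, so such a cover exists. It uses
at most $h+5$ vertices of $T'$. Choose one end of each path. Each chosen end has
at least $\half m-h-o(N)>\frac17m$ unused red neighbours in $P\cap T'$. No two
chosen ends share such a neighbour, or we could merge their paths. So there are
at most six paths, and their total length is at least $2(|S'|-6)=2h$. But no red
piece is $2h$-long.

Thus $S'$ meets two red pieces $P$ and $P'$, and each of them contains at least
$\half m-o(N)$ vertices of $U$. Take $A=U\cap P$ and $B=U\setminus P$.
\end{proof}

\section{Proof of the main result -- Part III -- The blue graph}

By (U1), we have $|U\setminus D|\ge m+\frac13h-o(N)$. Exchanging $A$ and $B$ if
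necessary, we may assume that
\begin{equation}\label{e:A}
|A\setminus D|\ge\half m+\tfrac16h-o(N).
\end{equation}
By (U3) and Claim~\ref{c:split}, each vertex of $A\setminus D$ is joined by
non-stray blue edges to all but $o(N)$ vertices of $B$, and the same holds with
$A$ and $B$ exchanged. Let $Q$ be the blue piece containing some vertex of
$A\setminus D$. Then $Q$ contains all but $o(N)$ vertices of $B$. Since
$|B\setminus D|>\frac14m$, it contains a vertex of $B\setminus D$, and hence all
but $o(N)$ vertices of $A$. Thus $|U\setminus Q|=o(N)$.

\begin{claim}\label{c:dirac}
In every set of $2h$ vertices of $U$, some vertex has at least $\frac14h$ blue
neighbours within the set.
\end{claim}

\begin{proof}
Otherwise, by (U2) and~\eqref{e:h}, the red graph on this set has minimum degree
at least $2h-\frac14h-\frac23h-o(N)>h$, and Theorem~\ref{t:dirac} gives a red
$C_{2h}$.
\end{proof}

\begin{claim}\label{c:long}
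The piece $Q$ is long.
\end{claim}

\begin{proof}
Let $A'=(A\setminus D)\cap Q$ and $B'=B\cap Q$. All but $o(N^2)$ of the edges
between $A'$ and $B'$ are blue.

If $|A|\le\frac94h$, then $|B|\ge m-\frac54h-1\ge\half m+\frac14h-1$.
By~\eqref{e:A} and Lemma~\ref{l:greedy}, there is a blue path in $A'\cup B'$ of
length at least $m+\frac13h-o(N)$, which exceeds $m$ by~\eqref{e:h}.

If $|A|>\frac94h$, then we can apply Claim~\ref{c:dirac} inside $A\cap Q$ at
least $\frac15h$ times, each time deleting the vertex found. So $A\cap Q$ spans
at least $\frac1{20}h^2$ blue edges. By Theorem~\ref{t:eg}, it contains a blue
path of length $k=\lfloor h^2/(10N)\rfloor\le\frac1{10}h$. By~\eqref{e:A}, at
least $\half m$ vertices of $A'$ lie off this path. Lemma~\ref{l:greedy},
applied to these vertices and $B'$, gives a second blue path, disjoint from the
first, of length at least $m-o(N)$. Since $k=\Omega(N)$ by~\eqref{e:h}, the two
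lengths add up to more than $m$.
\end{proof}

It follows that $Q$ is two-sided in blue. Assign each vertex of $U\setminus Q$
to a side of $Q$ in which it has no blue neighbour. Since $|U|=m+h-1\ge4h-1$,
one of the enlarged sides contains $2h$ vertices of $U$. Each of these has at
most $|U\setminus Q|=o(N)$ blue neighbours among the others. In view
of~\eqref{e:h}, this contradicts Claim~\ref{c:dirac}, and Theorem~A is
proved.\qed

\section{Conclusions}

The exact value of $N$ enters the proof only through $|U|=m+h-1$, and this is
used exactly in two places. In Part~II it gives $|S|=h$, which corresponds to
the terms $a+2b-3$ and $a+2c-3$. In Part~III it gives $|U|\ge2a-1$, which
corresponds to the term $4a-3$. For this reason, we never need to classify the
nearly extremal colourings.

We have not tried to estimate $n_0$. Since Theorem~B concerns a single graph, it
is available for any number of colours and any parities. It would be interesting
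to know whether it also shortens the case of two even cycles and one odd cycle
treated in~\cite{F1,F2}.

\begin{thebibliography}{BGLS08}

\bibitem[BGLS08]{BGLS}
P.~N. Balister, E.~Gy\H{o}ri, J.~Lehel and R.~H. Schelp.
Connected graphs without long paths.
\emph{Discrete Math.}, 308:4487--4494, 2008.

\bibitem[BS09]{BS}
F.~S. Benevides and J.~Skokan.
The 3-colored Ramsey number of even cycles.
\emph{J. Combin. Theory Ser. B}, 99:690--708, 2009.

\bibitem[BE73]{BE}
J.~A. Bondy and P.~Erd\H{o}s.
Ramsey numbers for cycles in graphs.
\emph{J. Combin. Theory Ser. B}, 14:46--54, 1973.

\bibitem[CFS14]{CFS}
D.~Conlon, J.~Fox and B.~Sudakov.
Cycle packing.
\emph{Random Structures Algorithms}, 45:608--626, 2014.

\bibitem[Dir52]{Dir}
G.~A. Dirac.
Some theorems on abstract graphs.
\emph{Proc. London Math. Soc. (3)}, 2:69--81, 1952.

\bibitem[EG59]{EG}
P.~Erd\H{o}s and T.~Gallai.
On maximal paths and circuits of graphs.
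\emph{Acta Math. Acad. Sci. Hungar.}, 10:337--356, 1959.

\bibitem[Fer15a]{F1}
D.~G. Ferguson.
The Ramsey number of mixed-parity cycles I.
arXiv:1508.07154, 2015.

\bibitem[Fer15b]{F2}
D.~G. Ferguson.
The Ramsey number of mixed-parity cycles II.
arXiv:1508.07171, 2015.

\bibitem[Fer15c]{F3}
D.~G. Ferguson.
The Ramsey number of mixed-parity cycles III.
arXiv:1508.07176, 2015.

\bibitem[F\L07]{FL}
A.~Figaj and T.~\L uczak.
The Ramsey number for a triple of large cycles.
arXiv:0709.0048, 2007.

\bibitem[GHS02]{GHS}
R.~J. Gould, P.~E. Haxell and A.~D. Scott.
A note on cycle lengths in graphs.
\emph{Graphs Combin.}, 18:491--498, 2002.

\bibitem[JS16]{JS}
M.~Jenssen and J.~Skokan.
Exact Ramsey numbers of odd cycles via nonlinear optimisation.
arXiv:1608.05705, 2016.

\bibitem[KSS05]{KSS}
Y.~Kohayakawa, M.~Simonovits and J.~Skokan.
The 3-colored Ramsey number of odd cycles.
\emph{Electron. Notes Discrete Math.}, 19:397--402, 2005.

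\bibitem[Kop77]{Kop}
G.~N. Kopylov.
Maximal paths and cycles in a graph.
\emph{Dokl. Akad. Nauk SSSR}, 234:19--21, 1977.

\bibitem[KST54]{KST}
T.~K\H{o}v\'ari, V.~T. S\'os and P.~Tur\'an.
On a problem of K.~Zarankiewicz.
\emph{Colloq. Math.}, 3:50--57, 1954.

\bibitem[\L uc99]{Luc}
T.~\L uczak.
$R(C_n,C_n,C_n)\le(4+o(1))n$.
\emph{J. Combin. Theory Ser. B}, 75:174--187, 1999.

\bibitem[RRS06]{RRS}
V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi.
A Dirac-type theorem for 3-uniform hypergraphs.
\emph{Combin. Probab. Comput.}, 15:229--251, 2006.

\bibitem[SH74]{SH}
E.~F. Schmeichel and S.~L. Hakimi.
Pancyclic graphs and a conjecture of Bondy and Chv\'atal.
\emph{J. Combin. Theory Ser. B}, 17:22--34, 1974.

\end{thebibliography}

\end{document}
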